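\documentclass{article}
\title{Obstructing Reducible Surgeries by Counting Great Webs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.5in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\Ph}{\widehat{P}}
\newcommand{\Qh}{\widehat{Q}}
\newcommand{\V}{\mathcal{V}}

\begin{document}
\maketitle

\begin{abstract}
Let $K\subset S^3$ be a counterexample to the Cabling Conjecture. We prove that either $K$ has bridge number at least $13$, or Gabai's level sphere contains a neck: a curve that separates its punctures and meets a minimal reducing sphere fewer than half as many times as the dual knot does. When there is no neck, we find four disjoint great webs and bound the bridge number below by $6l+1$, where $l$ is the order of the lens space summand given by a Scharlemann cycle. We do not exclude necks, so the conjecture is not settled here. The proof rests on a short form of the Gordon--Luecke derivative and two Euler characteristic counts.
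\end{abstract}

\section{Introduction}

Let $K$ be a nontrivial knot in $S^3$, and write $S^3_r(K)$ for the manifold obtained by Dehn surgery of slope $r$. We call $r$ a \emph{reducing slope} if $S^3_r(K)$ contains a $2$-sphere that bounds no ball. A cable knot has such a slope, since its cabling annulus caps off to an essential sphere. Here torus knots count as cables. Gonz\'alez-Acu\~na and Short predicted that reducible surgeries arise in no other way.

\begin{conjecture}[Cabling Conjecture \cite{GAS}]
If a nontrivial knot in $S^3$ has a reducing slope, then it is a cable and the slope is that of a cabling annulus.
\end{conjecture}

A reducing slope is a nonzero integer \cite{GL87,Ga}, and the surgered manifold has a lens space summand \cite{GL89}. The conjecture holds for satellite knots \cite{Sch}, and a counterexample of genus $g$ must have $|r|\le 2g-1$ \cite{MS}. Heegaard Floer homology has settled the case of surgeries to connected sums of lens spaces \cite{Gre} and the case of thin knots \cite{DeY,BD}. It also restricts the reducing slopes of L-space knots \cite{HLZ}. Bodish and DeYeso \cite{BD} obtain from it bounds on the slice genus and thickness of a knot with a reducible surgery.

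Lower bounds on the bridge number $b(K)$ of a counterexample have come from graphs of intersection. Choose a reducing sphere $\Ph$ that meets the dual knot minimally, in $p$ points. Thin position supplies a level sphere $\Qh\subset S^3$ that meets $K$ in at most $2b(K)$ points and intersects $\Ph$ essentially. Let $P$ and $Q$ be the parts of these spheres in the knot exterior. The arcs of $P\cap Q$ form a graph $G_Q$ in $\Qh$, and Gordon and Luecke showed that this graph contains a \emph{great web}: a disk of vertices of one sign from which only $p-2$ edges leave. Hoffman \cite{Ho95,Ho98} found strong restrictions on such disks and proved the conjecture for $b(K)\le4$. Zufelt \cite{Zu} showed that a great web has at least four vertices, and Grove \cite{Gro} proved the conjecture for $b(K)\le 5$ by finding several webs.

In the following we count webs more efficiently, apart from one obstruction.

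\begin{definition}
A \emph{neck} is a simple closed curve in $Q$ that has points of $K\cap\Qh$ on both sides and meets $P$ transversely in fewer than $p/2$ points.
\end{definition}

\begin{theorem}\label{thm:main}
Suppose $K\subset S^3$ is a nontrivial knot that is not a cable and has a reducing slope, and let $P$ and $Q$ be as above. If $Q$ has no neck, then $G_Q$ contains four pairwise disjoint great webs, and
\[
b(K)\ge 3v+1,
\]
where $v$ is the least number of vertices in a great web of $G_Q$.
\end{theorem}

All Scharlemann cycles of $G_Q$ have the same length $l\ge2$, and $S^3_r(K)$ has a lens space summand of order $l$. Combining Theorem \ref{thm:main} with the results of \cite{Zu} gives the following.

\begin{corollary}\label{cor:twelve}
If $Q$ has no neck, then $b(K)\ge 6l+1$. In particular, every counterexample to the Cabling Conjecture with $b(K)\le 12$ has a neck.
\end{corollary}

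\begin{corollary}\label{cor:eighteen}
If $b(K)\le 18$ and $Q$ has no neck, then $S^3_r(K)$ has an $\mathbb{RP}^3$ summand and $G_Q$ has a great web with exactly four vertices.
\end{corollary}

\noindent\textbf{Remark}: These results fall short of the Cabling Conjecture, even for $b(K)\le12$, because we have not ruled out necks. Hoffman's theorem shows that a disk in $\Qh$ whose vertices all have the same sign has at least $p-2$ edges leaving it. Corollary \ref{cor:twelve} reduces the conjecture for $b(K)\le 12$ to the weaker bound $p/2$ for disks with vertices of both signs. The proof uses this bound only for complementary regions of connected subgraphs whose vertices have one sign.

\medskip
Lemmas \ref{lem:count} and \ref{lem:derive} are short versions of the index count and the derivative of \cite{GL89}, and the ideas in them are due to Gordon and Luecke. The strategy of finding several webs, and of following the edges that leave a web toward the Scharlemann labels, appears in \cite{Gro}. Our contribution is to run the derivative on two complementary halves of the vertex set, and to show that each resulting pair of webs forces an extra vertex in a controlled place.

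\section*{Organization}
Section \ref{sec:background} sets up the graphs and states the results we quote. Section \ref{sec:pairs} studies pairs of vertex sets that alternate along $K$, and Section \ref{sec:webs} proves Theorem \ref{thm:main} and its corollaries. Throughout, $K$ is a nontrivial knot that is not a cable, and $r$ is a reducing slope for $K$.

\section{Background}\label{sec:background}

\subsection{Graphs of Intersection}

Among essential spheres in $S^3_r(K)$, choose $\Ph$ to meet the dual knot in the least number $p$ of points. This sphere separates, so $p$ is even. Since $K$ is not a cable, $p\ge4$.

Put $K$ in thin position. By \cite{Ga,GL89} there is a level sphere $\Qh$ such that $P$ and $Q$ are transverse, no arc of $P\cap Q$ is boundary-parallel in either surface, and each component of $\partial P$ meets each component of $\partial Q$ once. The set $\V=K\cap\Qh$ is nonempty, and its cardinality $q$ satisfies
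\begin{equation}\label{eq:bridge}
q\le 2b(K).
\end{equation}
See \cite[Section 2]{Gro} for this setup.

The arcs of $P\cap Q$ are the edges of two graphs, $G_P\subset\Ph$ and $G_Q\subset\Qh$. The vertices of $G_Q$ are identified with the points of $\V$. The vertices of $G_P$ are the disks bounded by the components of $\partial P$, and we also call them \emph{labels}. An end of an edge is a pair $(x,w)$, with $x$ a label and $w\in\V$. Each such pair is an end of exactly one edge.

Orient $K$, $P$ and $Q$. Each component of $\partial P$ is a longitude, and we identify it with $K$ by projection. Set $\epsilon(x)=1$ if the boundary orientation of the component $x$ agrees with that of $K$, and $\epsilon(x)=-1$ otherwise. Let $\sigma(w)$ be the sign of the intersection point $w\in\V$. These signs alternate along $K$. The \emph{character} of an end $(x,w)$ is $\epsilon(x)\sigma(w)$. The \emph{parity rule} says that the two ends of an edge have opposite characters.

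For $X\subset\V$, let $\partial X$ be the set of edges with exactly one end in $X$. We call $X$ \emph{uniform} if $\sigma$ is constant on it.

\subsection{Admissible Orientations}

Let $L\subset\V$ be nonempty, and let $G_P(L)$ consist of all vertices of $G_P$ and all edges with at least one end in $L$. A \emph{face} of $G_P(L)$ is a component of $P$ cut along these edges. Its boundary consists of sides of edges and arcs of $\partial P$, the latter called \emph{corners}.

An \emph{orientation on $L$} is a choice of direction for each arc of $K\setminus L$. Every corner of $G_P(L)$ lies in one such arc, and so it acquires a direction. A point of $L$ is a \emph{source} if both adjacent arcs point away from it, and a \emph{sink} if both point toward it. Sources and sinks alternate along $K$. All other points of $\V$ are \emph{through points}.

Each side of an edge of $G_P(L)$ is adjacent to a corner at each of its two ends. We call it a \emph{source side} if both corners point away from the edge, a \emph{sink side} if both point toward the edge, and \emph{neutral} otherwise. Around the boundary of a disk face, source sides and sink sides alternate. There are none exactly when the directions of the corners orient that boundary consistently.

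\begin{definition}
An orientation on $L$ is \emph{admissible} if every disk face of $G_P(L)$ has a sink side, or equivalently a source side.
\end{definition}

In the language of \cite{GL89}, an orientation is a type, and it is admissible when no face represents it. A graph that represents all types gives rise to torsion in first homology, which cannot happen for $S^3$. This is the following result; see also the discussion in \cite[Section 2]{Zu}.

\begin{theorem}[\cite{GL89,Pa}]\label{thm:types}
There is an admissible orientation on $\V$.
\end{theorem}

\subsection{Great Webs}

An \emph{$x$-cycle} is a directed cycle in $G_Q$ on a uniform set of vertices, each of whose edges has the label $x$ at its tail. It is \emph{great} if it bounds a disk in which all vertices have the same sign as those of the cycle. It is a \emph{Scharlemann cycle} if it bounds a face.

The graph $G_Q$ contains a Scharlemann cycle \cite{GL89}. By minimality of $p$, all Scharlemann cycles have the same length $l\ge 2$, and all their edges join the same two labels \cite{GL96}. We call these two labels \emph{special} and the other $p-2$ labels \emph{regular}. Note that the special labels are joined by an edge of $G_P$.

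\begin{theorem}[Hoffman \cite{Ho95,Ho98}]\label{thm:hoffman}
If $x$ is regular, then $G_Q$ contains no great $x$-cycle.
\end{theorem}

A \emph{great web} is a uniform set $X$ with $|\partial X|=p-2$ that spans a connected subgraph of $G_Q$, such that all other vertices lie in a single complementary region of this subgraph. An edge of $\partial X$ whose end in $X$ has label $x$ is an \emph{$x$-ghost} of $X$.

\begin{theorem}[{\cite[Proposition 3.1 and Corollary 3.2]{Zu}}]\label{thm:zufelt}
The number of vertices in a great web is a multiple of $l$ and is not equal to $l$.
\end{theorem}

Zufelt credits part of this result to Gordon and Luecke.

\section{Alternating Pairs}\label{sec:pairs}

This section makes no assumption about necks.

\begin{definition}
A \emph{pair} $(X,Y)$ consists of the set $X$ of sources and the set $Y$ of sinks of an admissible orientation on some $L\subset\V$, when these sets are nonempty. A pair is \emph{terminal} if both $X$ and $Y$ are uniform.
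\end{definition}

The members of a pair are disjoint and alternate along $K$, so $|X|=|Y|$. Reversing the orientation shows that $(Y,X)$ is also a pair.

\subsection{Counting Neutral Sides}

Fix an admissible orientation on $L$, with sources $X$ and sinks $Y$. At a source both adjacent corners point away from the edge, at a sink both point toward it, and at a through point there is one of each. Therefore:
\begin{enumerate}
\item an edge from $X$ to $Y$ has two neutral sides;
\item an edge from $X\cup Y$ to a through point has exactly one neutral side;
\item an edge has two sink sides only if both its ends are in $Y$;
\item an edge with an end in $X$ has no sink side.
\end{enumerate}

\begin{lemma}\label{lem:count}
Let $\Delta$ be either $\Ph$, or the union of a connected subgraph of $G_P(L)$ with all but one of its complementary regions. Suppose $\Delta$ contains $k$ vertices, and the edges of $G_P(L)$ in $\Delta$ have $\nu$ neutral sides in total. Then
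\[
\nu\le 2k-2\chi(\Delta).
\]
In particular, $|\partial X|+|\partial Y|\le 2p-4$.
\end{lemma}

\begin{proof}
Suppose $\Delta$ contains $e$ edges and $f$ disk faces of $G_P(L)$. The other faces have non-positive Euler characteristic, so $\chi(\Delta)\le k-e+f$. Each disk face has a source side and a sink side, so $2f\le 2e-\nu$. These two inequalities give the first claim.

For $\Delta=\Ph$ we obtain $\nu\le 2p-4$. Items (1) and (2) show that $\nu\ge|\partial X|+|\partial Y|$.
\end{proof}

\subsection{The Derivative}

\begin{lemma}\label{lem:derive}
Let $(X,Y)$ be a pair. If $Y$ is not uniform, then there is a pair $(X',X'')$ with $X'\cup X''\subset X$.
\end{lemma}

\begin{proof}
Let $(X,Y)$ come from an admissible orientation on $L$, and let $F$ be a disk face of $G_P(X)$. We first show that $F$ contains an edge with both ends in $Y$.

Suppose $m$ edges of $G_P(L)$ run through the interior of $F$. They cut $F$ into $m+1$ disk faces of $G_P(L)$, each of which has a sink side. Every edge on $\partial F$ has an end in $X$, so by (4) none of these sink sides lies on $\partial F$. Hence one of the $m$ interior edges has two sink sides. By (3), both of its ends are in $Y$.

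Now define an orientation on $X$. Each arc of $K\setminus X$ contains exactly one point $y\in Y$. Direct the arc along $K$ if $\sigma(y)=1$, and against $K$ if $\sigma(y)=-1$.

Orient $\partial F$ using the orientation of $P$. On a corner that contains an end $(x,y)$ with $y\in Y$, the direction of $\partial F$ relative to $K$ is $\epsilon(x)$, and the new direction of the corner is $\sigma(y)$. The two agree exactly when $(x,y)$ has character $1$. The edge found above has ends of opposite characters. Thus $\partial F$ follows the direction of one corner and opposes that of another, and so $F$ has a sink side.

The new orientation is therefore admissible. Since $Y$ contains points of both signs, it has sources and sinks, and these form the required pair.
\end{proof}

\begin{corollary}\label{cor:terminal}
If a pair is not terminal, then one of its two members contains both members of a terminal pair.
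\end{corollary}

\begin{proof}
After exchanging the members if necessary, Lemma \ref{lem:derive} gives a smaller pair inside one of them. Repeat until the pair is terminal.
\end{proof}

\subsection{Two Complementary Pairs}

Let $o$ be an admissible orientation on $\V$, as given by Theorem \ref{thm:types}. Each arc of $K\setminus\V$ lies above or below $\Qh$. Let $o^*$ be obtained from $o$ by reversing all the arcs below $\Qh$. Write $C$ and $A$ for the sources and sinks of $o$, and write $U$ and $D$ for the sources and sinks of $o^*$.

\begin{lemma}\label{lem:four}
The orientation $o^*$ is admissible, and the sets $C,A,U,D$ partition $\V$. If $e(U,D)$ denotes the number of edges between $U$ and $D$, then
\begin{equation}\label{eq:refined}
|\partial C|+|\partial A|+2e(U,D)\le 2p-4.
\end{equation}
The same holds with $(C,A)$ and $(U,D)$ exchanged.
\end{lemma}

\begin{proof}
The two corners adjacent to a side of an edge lie on the same side of $\Qh$. Hence the corners of a disk face of $G_P$ lie all above or all below $\Qh$. Passing from $o$ to $o^*$ reverses all or none of them, so $o^*$ is admissible.

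Each point of $\V$ meets one upper arc and one lower arc. It is therefore a source or sink for exactly one of $o$ and $o^*$, which gives the partition.

With respect to $o$, the upper arc points away from a point of $U$ and the lower arc points toward it. At a point of $D$ the opposite holds. So both sides of an edge between $U$ and $D$ are neutral for $o$. Adding these sides to the ones counted by (1) and (2), and applying Lemma \ref{lem:count} to $\Ph$, gives \eqref{eq:refined}. The roles of $o$ and $o^*$ are symmetric.
\end{proof}

\section{Great Webs and Bridge Number}\label{sec:webs}

From now on we assume that $Q$ has no neck.

\subsection{Terminal Pairs Are Pairs of Great Webs}

\begin{lemma}\label{lem:uniform}
If $X$ is a nonempty uniform set, then $|\partial X|\ge p-2$. If equality holds, then $X$ is a great web. Every great web has exactly one $x$-ghost for each regular label $x$, and no other ghosts.
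\end{lemma}

\begin{proof}
Let $\Lambda$ be a component of the subgraph of $G_Q$ spanned by $X$. Its complementary regions in $\Qh$ are disks. At least one of them contains a vertex, because $\V$ has points of both signs.

Suppose two regions contain vertices. In each, take a curve running close to the boundary of the region. This curve has points of $\V$ on both sides, and it meets $P$ exactly once for each edge that leaves $\Lambda$ into that region. Neither curve is a neck, so at least $p$ edges leave $\Lambda$.

Suppose instead that only one region contains vertices, and let $x$ be regular. If no edge leaves $\Lambda$ at the label $x$, then from every vertex of $\Lambda$ we may follow the edge labeled $x$ to a vertex of $\Lambda$. By the parity rule, such an edge arrives at a label other than $x$. Following these edges produces an $x$-cycle. One side of this cycle contains only vertices of $\Lambda$, so the cycle is great, contrary to Theorem \ref{thm:hoffman}. Thus an edge leaves $\Lambda$ at each of the $p-2$ regular labels.

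Every edge that leaves $\Lambda$ belongs to $\partial X$, and different components contribute different edges. Hence $|\partial X|\ge p-2$. Equality forces $X$ to have a single component, of the second kind, and so $X$ is a great web. For a great web, the argument in the previous paragraph accounts for all $p-2$ ghosts.
\end{proof}

\begin{proposition}\label{prop:extra}
Let $(X,Y)$ be a terminal pair. Then $X$ and $Y$ are great webs. Moreover, some edge joins $X\cup Y$ to a vertex $w\notin X\cup Y$ that belongs to no great web disjoint from $X\cup Y$.
\end{proposition}

\begin{proof}
Lemma \ref{lem:count} gives $|\partial X|+|\partial Y|\le 2p-4$. By Lemma \ref{lem:uniform} both terms equal $p-2$, and $X$ and $Y$ are great webs.

We claim that some edge of $\partial X\cup\partial Y$ has a special label at one of its ends. Suppose not. Then these edges, together with the regular vertices of $G_P$, form a graph $\Xi\subset\Ph$ that misses the special vertices. Choose a component $\Xi_0$ of $\Xi$. The two special vertices are joined by an edge of $G_P$, so they lie in one complementary region of $\Xi_0$. Let $\Delta$ be the complement of that region. Then $\chi(\Delta)=1$.

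Let $k$ be the number of vertices in $\Delta$. All of them are regular, so at each there is one ghost of $X$ and one ghost of $Y$. These ghosts lie in $\Delta$, since each belongs to $\Xi_0$ or to another component of $\Xi$ inside $\Delta$. Consider the admissible orientation that defines $(X,Y)$. By (2), an edge that is a ghost of just one of $X$ and $Y$ has one neutral side. By (1), an edge that is a ghost of both has two. The edges in $\Delta$ therefore have at least $2k$ neutral sides. Lemma \ref{lem:count} allows at most $2k-2$, and this contradiction proves the claim.

Take an edge as in the claim, and let $(x,w)$ be an end of it with $x$ special. A great web has no $x$-ghost, so $w\notin X\cup Y$, and the other end of the edge lies in $X\cup Y$. If $w$ belonged to a great web disjoint from $X\cup Y$, then the edge would be an $x$-ghost of that web, which is again impossible.
\end{proof}

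\subsection{The Bridge Number Bound}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $C,A,U,D$ be as in Lemma \ref{lem:four}. We have $|C|=|A|$ and $|U|=|D|$. By \eqref{eq:bridge}, it is enough to find four disjoint great webs and to show that $q\ge 6v+2$.

First suppose that $(C,A)$ and $(U,D)$ are both pairs and that neither is terminal. By Corollary \ref{cor:terminal} and Proposition \ref{prop:extra}, one member of each contains two disjoint great webs. This gives four disjoint great webs. Each of $C,A,U,D$ then has at least $2v$ elements, so $q\ge 8v\ge 6v+2$.

In the remaining cases one of the two is a terminal pair. Indeed, if $U$ and $D$ are empty, then $C$ and $A$ are the two sets of alternate points of $\V$, and both are uniform because signs alternate along $K$. The same holds with the roles exchanged. By symmetry we may assume that $(C,A)$ is terminal.

By Proposition \ref{prop:extra}, the sets $C$ and $A$ are great webs. Thus $|\partial C|+|\partial A|=2p-4$, and \eqref{eq:refined} shows that no edge joins $U$ to $D$. The same proposition provides a vertex of $U\cup D$ that lies in no great web disjoint from $C\cup A$. Hence $U$ and $D$ are nonempty and are not both great webs, so $(U,D)$ is a pair that is not terminal.

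By Corollary \ref{cor:terminal}, one of its members, say $D$, contains a terminal pair $(D',D'')$. The sets $C,A,D',D''$ are four disjoint great webs. Apply Proposition \ref{prop:extra} to $(D',D'')$, and let $w$ be the resulting vertex. It is adjacent to $D$, so it is not in $U$. It is not in $D'\cup D''$. It is not in $C$ or $A$ either, since these are great webs disjoint from $D'\cup D''$. Therefore $w\in D\setminus(D'\cup D'')$, and $|D|\ge 2v+1$. We conclude that
\[
q=2|C|+2|D|\ge 2v+2(2v+1)=6v+2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:twelve}]
Theorem \ref{thm:zufelt} gives $v\ge 2l$, and $l\ge2$. So Theorem \ref{thm:main} gives $b(K)\ge 6l+1\ge13$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:eighteen}]
If $b(K)\le18$, then Theorem \ref{thm:main} gives $v\le5$. By Theorem \ref{thm:zufelt}, the only possibility is $v=4$ and $l=2$. The lens space of order two is $\mathbb{RP}^3$.
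\end{proof}

\end{document}
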